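\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{mathpazo}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Spreading Information via Arbitrary Social Networks:\\ A Reliability Result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner seeds a message in a social network with unreliable two-way links, hoping to induce coordinated action. We show that in \emph{every} such network, however it is seeded, reliable diffusion produces approximate common knowledge. If the message misses someone with probability $\delta$, then the news is common $p$-belief with probability at least $p$, where $1-p=O(\delta^{1/3})$. The bound does not depend on the network or its size, and the exponent is optimal. It follows from a general theorem on common belief that holds for any number of agents. Reciprocity is essential: if messages are never returned to their senders, common belief can fail completely even in a very reliable network.
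\end{abstract}

\section{Introduction}

A government promoting a new payment system often tells a few people and relies on them to tell others. When the product is worth having only if others have it too, getting the news out may not be enough. Each person must also be confident that the others have heard, that they are confident of this, and so on. Rubinstein (1989) showed that this chain of confidence can fail altogether even when the news is almost sure to arrive.

Awaya and Krishna (2024, henceforth AK) asked how the social network affects this chain. They answered the question for forests with one seed per tree, where the shape of the network turns out to be irrelevant. They also showed by example that the answer changes once there are cycles or several seeds, and they suggested that in general there is a trade-off between spreading information and making it commonly known. But actual networks are full of cycles, and actual campaigns use many seeds. How severe can the trade-off be?

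This paper answers the question for all networks and all seedings. If communication along each link is two-way, the trade-off is bounded by a factor that does not depend on the network. If it is not, the trade-off can be total. An example shows what has to be ruled out.

\subsection{Example}\label{S: Example}

A technology is useful with probability $\frac12$. Each of four agents may adopt it at a cost $c<1$, and receives $1$ if it is useful and all four adopt. If it is useful, the planner (agent $0$) sends a message through the network in Figure \ref{F: Example}. The solid links always work. Each dashed link fails with probability $\varepsilon$, independently. An agent who gets the message sees which of her own links worked.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=3pt}]
\node (a0) at (0,0) {$0$};
\node (a1) at (2,1.1) {$1$};
\node (a2) at (5,1.1) {$2$};
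\node (a3) at (5,0) {$3$};
\node (a4) at (5,-1.1) {$4$};
\draw[thick] (a0)--(a1) (a2)--(a3) (a3)--(a4);
\draw[thick,dashed] (a1)--(a2) (a1)--(a3) (a0)--(a4);
\end{tikzpicture}
\caption{A Reliable Network with Cycles}
\label{F: Example}
\end{figure}

The message misses someone only with probability $\varepsilon^3$. Nevertheless, if $c>1/(1+\varepsilon)$, then no one ever adopts. An uninformed agent does not, since $c>\frac12$. The rest follows in three steps.

\subparagraph{Step 1.} If agent $1$ sees that both her dashed links have failed, she assigns probability $1-\varepsilon<c$ to the others being informed. She does not adopt.

\subparagraph{Step 2.} If agent $2$ is informed and sees that her link to $1$ has failed, she assigns probability $(1-\varepsilon)/(1-\varepsilon^2)<c$ to the link between $1$ and $3$ having worked. By Step 1, she does not adopt. So coordination fails whenever the link between $1$ and $2$ does.

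\subparagraph{Step 3.} An informed agent $4$ assigns probability $1-\varepsilon$ or $1/(1+\varepsilon)$ to that link having worked, depending on whether she heard from the planner. So she never adopts, and then neither does anyone else.

\medskip

With $\varepsilon=0.1$, the message reaches everyone with probability $0.999$, and yet a cost of $0.91$ prevents all adoption. In AK's forests, the same reliability would sustain adoption at any cost up to $0.999$.

Each round of reasoning multiplied the probability of trouble by $1/\varepsilon$. One might expect larger networks to allow more rounds, and to spread each doubt among more agents, so that no degree of reliability is safe. This does not happen. Our main result says:

\medskip
\emph{In every network with two-way links, a message that is very likely to reach everyone is very likely to become approximate common knowledge. Up to a constant, no network is worse than the one in Figure \ref{F: Example}.}
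\medskip

The reason is that a link is seen by only two agents. So few agents can have grounds to suspect any given rare event, and one agent can learn of another's doubts only through the link they share. If a single link carries a serious doubt, both its ends see this and withdraw, and to everyone else it is one more unobserved rare event. If instead an agent's doubt builds up from many links, none of her neighbors can predict it.

Theorem \ref{T: main} states the result formally. It rests on Theorem \ref{T: local}, which is not specific to networks: if agents observe independent shocks and each shock is seen by at most $k$ of them, then every likely event is likely to be approximate common knowledge. The bound is sharp in order and does not depend on the number of agents.

We then turn to games. The same guarantee holds when success requires only a quota of adopters, or any other family of winning coalitions. For quota games in large networks the loss vanishes altogether, provided diffusion is likely enough to justify the cost: the best equilibrium succeeds asymptotically as often as the message reaches the quota.

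Finally, we show that reciprocity is what matters. Under AK's rule that a message is not returned to its sender, a forest with several seeds per tree can be arbitrarily reliable and still produce no common $p$-belief in any state.

\subsection{Related literature}

The question and the basic model come from AK. Work on seeding, such as Kempe, Kleinberg and Tardos (2003) and Akbarpour, Malladi and Saberi (2023), ranks policies by how far a message spreads. AK point out that this ignores the need to coordinate. Our results give conditions under which it is nevertheless the right criterion. Strategic behavior on networks is also studied by Sadler (2020), for diffusion in large random networks, and by Chwe (2000) and Burrell and Schoenebeck (2021), whose agents observe their neighbors' types.

Common $p$-belief is due to Monderer and Samet (1989). The critical path theorem of Kajii and Morris (1997), extended by Oyama and Takahashi (2020), shows that likely events are likely to be common $p$-belief among $I$ agents when $p<1/I$. For $p>1/I$ no such bound holds in general. Theorem \ref{T: local} restricts the information structure and in return covers every $p<1$, uniformly in $I$. Cripps et al. (2008) and Frick, Iijima and Ishii (2023) also obtain common $p$-belief for all $p<1$, but for a fixed group observing many i.i.d. signals.

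Closest in method is Rospuskova, Tamuz and Zhang (2026). Their agents observe all signals within a large distance, and the geometry of the network decides whether they can coordinate with their neighbors. They construct self-sustaining events by having agents test the signals they share with each group of others, and our proof also uses such tests. But their tests are counts of i.i.d. signals and require geometric conditions. Ours are built recursively from an arbitrary event and require none. Their negative result for the line shows that independence alone does not prevent contagion. The entropy inequality in Appendix \ref{A: Ineq} follows Gavinsky et al. (2015) and Impagliazzo, Moore and Russell (2014).

\subparagraph{Organization of the Paper}

Section \ref{S: Model} sets out the model. Section \ref{S: Main} proves the two theorems and shows that they are sharp. Section \ref{S: Game} applies them to games. Section \ref{S: Other} considers other forms of communication. Appendices \ref{A: Ineq} and \ref{A: Other} contain the remaining proofs.

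\section{Model}\label{S: Model}

The state of nature $\theta$ is $g$ with probability $\rho\in(0,1)$ and $b$ otherwise. The planner, agent $0$, knows $\theta$. The other agents form the set $\cI=\{1,\dots,I\}$.

A \emph{network} is any undirected graph on $\cI\cup\{0\}$. The planner's neighbors are the \emph{seeds}. Each link $e$ fails with probability $\varepsilon_e\in[0,1)$, independently of the other links and of $\theta$. Write $\xi_e=1$ if $e$ works and $\xi_e=0$ if it fails. Let $R$ be the set of agents joined to the planner by a path of working links. In state $g$ the message reaches the agents in $R$, who are then \emph{informed}. In state $b$ no one is informed.

An uninformed agent observes nothing. An informed agent $i$ learns that $\theta=g$ and observes $\xi_e$ for each $e\in O_i$, where $O_i$ is an arbitrary fixed subset of her own links. If $O_i$ contains all her links, she knows with whom she has exchanged the news. If it is empty, she knows only that she has heard it. The network, the $\varepsilon_e$ and the $O_i$ are commonly known.

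AK's model is the case of a forest with one seed per tree, a common $\varepsilon$ and empty $O_i$. Since the $\varepsilon_e$ may differ, the model also covers seeds chosen independently at random, and random networks with independent links whose realization the agents do not know.

\paragraph{Common beliefs}

The states of the world are the pairs $(\theta,\xi)$ of positive probability. For $p\in(0,1)$, let $B^p(E)$ be the event that every agent assigns probability at least $p$ to $E$. Let $C^p(E)$ be the intersection of $B^p(E)$, $B^p(B^p(E))$, and so on. This is the event that $E$ is \emph{common $p$-belief}. We use two standard facts (Monderer and Samet, 1989):
\begin{align}
&\text{if } E'\subseteq E \text{ and } E'\subseteq B^p(E'), \text{ then } E'\subseteq C^p(E); \label{evident}\\
&C^p(E)\subseteq B^p(E)\cap B^p(C^p(E)). \label{fixed}
\end{align}

\subparagraph{Notation}

Let $G$ be the event $\theta=g$ and $Y^*$ the event that everyone is informed. The \emph{unreliability} of the network is
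\[
\delta=\PP[R\neq\cI]=1-\PP[Y^*\mid G].
\]
An uninformed agent assigns probability at most $\rho\delta/(\rho\delta+1-\rho)\le\rho$ to $G$. So by (\ref{fixed}),
\begin{equation}\label{upper}
C^p(G)\subseteq Y^*\quad\text{whenever}\quad p>\frac{\rho\delta}{\rho\delta+1-\rho}.
\end{equation}

\section{Sufficiency of reliability}\label{S: Main}

By (\ref{upper}), reliability is necessary for approximate common knowledge. Our main result is that it is also sufficient.

\begin{theorem}\label{T: main}
There is an absolute constant $K$ such that, for every network, all failure probabilities and observation sets, and every $p\in(0,1)$ with $\delta\le(1-p)^3/K$,
\[
\PP[C^p(G)\mid G]\ \ge\ 1-\frac{K\delta}{(1-p)^2}.
\]
\end{theorem}

Taking $1-p=(K\delta)^{1/3}$ gives the statement in the abstract. Combining the theorem with (\ref{upper}) gives the following.

\begin{corollary}
(i) Along any sequence of networks, of any sizes, $\PP[C^p(G)\mid G]\to1$ for every $p<1$ if and only if $\delta\to0$.

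(ii) Let $p>\rho$, and suppose the most reliable network in some feasible set has $\delta\le(1-p)^3/K$. Then it minimizes the probability that common $p$-belief fails in state $g$, up to a factor $K/(1-p)^2$.
\end{corollary}

\subsection{A general theorem on common belief}

Consider finitely many independent random variables $\xi_e$, called \emph{shocks}, each taking finitely many values. Each agent $i\in\cI$ observes some of them, and $\cF_i$ is the $\sigma$-field that these generate. Write $\EE_i$ for $\EE[\,\cdot\mid\cF_i]$. Call this information structure \emph{$k$-local} if every shock is observed by at most $k$ agents. An agent may observe any number of shocks, and may share shocks with any number of others.

\begin{theorem}\label{T: local}
For every $k\ge1$ there is a constant $K_k$ with the following property. In any $k$-local information structure, let $\tau\in(0,1)$ and let $H$ be an event of probability $\delta\le\tau^{k+1}/K_k$. Then there are events $D_i\in\cF_i$ such that $D=H\cup\bigcup_iD_i$ satisfies
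\[
\PP[D]\le\frac{K_k\delta}{\tau^k}\qquad\text{and}\qquad\PP[D\mid\cF_i]\le\tau\ \text{ outside }D_i,\ \text{for every }i.
\]
In particular, the complement of $H$ is common $(1-\tau)$-belief with probability at least $1-K_k\delta/\tau^k$.
\end{theorem}

Think of $D_i$ as the event that $i$ withdraws. She runs a list of tests and withdraws if any of them sets off an alarm. The first test is her belief in $H$. Each later round of tests bounds her belief that others have been alarmed in the round before. The terms of the tests in round $d$ are each known to $d$ agents, so in round $k+1$ they are constants and the process stops.

The proof uses two inequalities, Lemmas \ref{L: var} and \ref{L: entropy} in Appendix \ref{A: Ineq}.

\paragraph{Proof}

For a nonempty set $U$ of agents, let $\cF_U$ be generated by the shocks that all members of $U$ observe. It is trivial if $|U|>k$. By independence, if $f$ is $\cF_U$-measurable, then $\EE_lf$ is $\cF_{U\cup\{l\}}$-measurable. Put
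\[
\Delta_d=\frac{\tau}{(k+1)^d},\qquad\Delta=\Delta_{k+1},\qquad\widehat f=\min(f,\tau).
\]

\subparagraph{Step 1: The tests.}

A \emph{test} of depth $d$ \emph{owned} by $i$ is a formal sum $t=\sum_Uf_{t,U}$. Here $U$ ranges over some of the $d$-element sets containing $i$, and each term $f_{t,U}$ is nonnegative and $\cF_U$-measurable. Sums below run only over terms that are present.

We define lists $\cT_1,\dots,\cT_{k+1}$, where $\cT_d$ consists of tests of depth $d$. The list $\cT_1$ contains, for each $i$, the one-term test $\PP[H\mid\cF_i]$ owned by $i$. Given $\cT_d$ with $d\le k$, define for $|U|=d$
\[
h_U=\frac{4^k}{\Delta^2}\sum_{t\in\cT_d}\big(\widehat f_{t,U}-\EE\widehat f_{t,U}\big)^2,\qquad\text{and let}\qquad V_d=\sum_{|U|=d}\EE h_U.
\]
The list $\cT_{d+1}$ contains the following tests owned by each agent $l$:
\begin{itemize}
\item[(a)] the test $q_{d,l}=\sum_{|U|=d,\ l\notin U}\EE_lh_U$;
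\item[(b)] the test $t^{S,l}=\sum_{U\supseteq S,\ l\notin U}\EE_l\widehat f_{t,U}$, for every $t\in\cT_d$ and every set $S$ of at most $d$ agents that contains the owner of $t$ but not $l$.
\end{itemize}
In both cases the term that comes from $U$ is indexed by $U\cup\{l\}$.

Each set indexes a term in at most $N_d$ tests of $\cT_d$, where $N_1=1$ and $N_{d+1}=(d+1)(1+2^dN_d)$. Since $0\le\widehat f\le\tau$, all the $h_U$ are therefore bounded by a constant $M$ that depends only on $k$.

\subparagraph{Step 2: Estimates.}

We claim that there are constants $C_d$, depending only on $k$, such that if $K_k$ is large enough, then
\begin{equation}\label{V}
V_d\le C_d\,\delta/\tau^d\qquad(d=1,\dots,k).
\end{equation}
For $d=1$, Lemma \ref{L: entropy} applied to $\one_H$ gives $V_1\le(4^k/\Delta^2)\,4k\tau\delta$, which has this form.

Suppose (\ref{V}) holds for some $d<k$. Then $\EE h_U\le V_d\le C_d\tau^2/K_k$ and $\EE h_U^2\le MV_d$. So for large $K_k$, Lemma \ref{L: entropy} applies to each $h_U$ with $|U|=d$. It shows that the tests (a) contribute at most $(4^k/\Delta^2)\,4k\tau V_d$ to $V_{d+1}$. In the tests (b), each term $\EE_l\widehat f_{t,U}$ is at most $\tau$ and appears for at most $2^k$ sets $S$. By Lemma \ref{L: var}(i), these tests contribute at most $k2^kV_d$. Thus $V_{d+1}$ is at most a constant times $V_d/\tau$, which proves (\ref{V}).

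By (\ref{V}), for large $K_k$ we have $\delta\le\Delta$ and $V_d\le\Delta$ for all $d\le k$. The tests in $\cT_1$ have mean $\delta$. Also $\EE q_{d,l}\le V_d$ and $\EE t^{S,l}\le\EE t$. Hence
\begin{equation}\label{mean}
\text{every test has mean at most }\Delta.
\end{equation}

\subparagraph{Step 3: The alarms.}

Let $t\in\cT_d$ with $d\le k$, and let $S$ be a set of at most $d$ agents containing its owner. Define
\[
t_S=\sum_{U\supseteq S}\widehat f_{t,U}\qquad\text{and}\qquad A_{t,S}=\{t_S>(d+1-|S|)\Delta_d\}.
\]
The \emph{alarm} $A_{t,S}$ belongs to $\cF_S$. Let $D_l$ be the union of all alarms $A_{t,S}$ with $l\in S$. Then $D_l\in\cF_l$.

Outside $D_l$,
\begin{equation}\label{pass}
t\le k\Delta_d\quad\text{for every test }t\in\cT_d\text{ owned by }l\quad(d=1,\dots,k+1).
\end{equation}
For $d=k+1$ the test is constant, and this follows from (\ref{mean}). For $d\le k$, every index $U$ of $t$ contains $l$, so $A_{t,U}$ does not occur. This means that $\widehat f_{t,U}\le\Delta_d<\tau$, so no term is truncated. Since $A_{t,\{l\}}$ does not occur either, $t=t_{\{l\}}\le d\Delta_d$.

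By (\ref{mean}), each $t_S$ has mean at most $\Delta$, while its threshold is at least $2\Delta$. Chebyshev's inequality and Lemma \ref{L: var}(ii) give
\[
\PP[A_{t,S}]\le\frac{2^k}{\Delta^2}\sum_{U\supseteq S}\Var\widehat f_{t,U}.
\]
Each $U$ has at most $2^k$ subsets, so the alarms of depth $d$ have total probability at most $V_d$. Therefore $\PP[D]\le\delta+V_1+\dots+V_k\le K_k\delta/\tau^k$ for large $K_k$.

\subparagraph{Step 4: Beliefs.}

Fix $l$ and a realization of her information outside $D_l$. She knows that no alarm with $l\in S$ occurs. Consider an alarm $A_{t,S}$ of depth $d$ with $l\notin S$, and write
\[
t_S=t_{S\cup\{l\}}+r,\qquad r=\sum_{U\supseteq S,\ l\notin U}\widehat f_{t,U},
\]
where $t_{S\cup\{l\}}=0$ if $|S|=d$. She knows that $t_{S\cup\{l\}}\le(d-|S|)\Delta_d$. So the alarm requires $r>\Delta_d$. But by (\ref{pass}),
\[
\EE_lr=t^{S,l}\le k\Delta_{d+1}=\Delta_d-\Delta_{d+1}\le\Delta_d-\Delta.
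\]
Chebyshev's inequality and Lemma \ref{L: var}(ii), both conditional on $\cF_l$, give
\[
\PP[A_{t,S}\mid\cF_l]\le\frac{2^k}{\Delta^2}\sum_{U\supseteq S,\ l\notin U}\EE_l\Big[\big(\widehat f_{t,U}-\EE\widehat f_{t,U}\big)^2\Big].
\]
The sum of the right-hand side over $t\in\cT_d$ and $S$ is at most $q_{d,l}$. Using (\ref{pass}) once more,
\[
\PP[D\mid\cF_l]\le\PP[H\mid\cF_l]+\sum_{d=1}^kq_{d,l}\le k\sum_{d=1}^{k+1}\Delta_d<\tau.
\]
The last sentence of the theorem follows from (\ref{evident}), applied to the complement of $D$. $\blacksquare$

\subsection{Proof of Theorem \ref{T: main}}

In the network, let $\cF_i$ be generated by $(\xi_e)_{e\in O_i}$. This is a $2$-local structure, and we set $K=K_2$. It is not quite the agents' information, because whether $i$ is informed depends on links far from her. Monotonicity closes the gap.

Call an event or function of $\xi$ \emph{increasing} if repairing a link never destroys the event or lowers the function. Harris's (1960) inequality states that two increasing functions of independent binary variables have nonnegative covariance.

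\begin{lemma}\label{L: Harris}
An informed agent $i$ assigns probability at least $\PP[E\mid\cF_i]$ to any increasing event $E$.
\end{lemma}

\begin{proof}
Given $G$ and $\cF_i$, the links outside $O_i$ are independent and have their original distributions. All that $i$ knows in addition is the increasing event $\{i\in R\}$. Apply Harris's inequality.
\end{proof}

\begin{lemma}\label{L: monotone}
Let $\tau\in(0,1)$, and let $F$ be an increasing event with $\PP[F]=1-\gamma$ and $\gamma\le\tau^3/K$. There are increasing events $E_i\in\cF_i$ such that $E=F\cap\bigcap_iE_i$ satisfies
\[
\PP[E]\ge1-K\gamma/\tau^2\qquad\text{and}\qquad\PP[E\mid\cF_i]\ge1-\tau\ \text{ on }E_i.
\]
\end{lemma}

\begin{proof}
Take the $D_i$ given by Theorem \ref{T: local} when $H$ is the complement of $F$. Let $E_i^0$ be the sure event, and let $E_i^{n+1}$ be the event that $\PP[F\cap\bigcap_jE_j^n\mid\cF_i]\ge1-\tau$. By induction on $n$, each $E_i^n$ is increasing, contains $E_i^{n+1}$, and contains the complement of $D_i$. The state space is finite, so the sequence stops. Its limit has the stated properties.
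\end{proof}

Now apply Lemma \ref{L: monotone} with $F=\{R=\cI\}$ and $\tau=1-p$. On $G\cap E$ every agent is informed and, by Lemma \ref{L: Harris}, assigns probability at least $p$ to $G\cap E$. By (\ref{evident}), $G\cap E\subseteq C^p(G)$. Since $\PP[E\mid G]=\PP[E]$, Theorem \ref{T: main} follows. $\blacksquare$

\subsection{Sharpness}

None of the exponents in the two theorems can be improved.

\begin{proposition}
Let $\tau\in(0,\frac12)$, $p=1-\tau$ and $\rho\le\frac12$.

(i) For each $\delta\in(0,(2\tau)^3]$ there is a network of unreliability $\delta$ with $\PP[C^p(G)\mid G]\le1-\delta/(2\tau)^2$. If $\delta=(2\tau)^3$, then $C^p(G)=\varnothing$.

(ii) For each $\delta\in(0,(2\tau)^{k+1}]$ there is a $k$-local structure with an event of probability $1-\delta$ that is common $p$-belief with probability at most $1-\delta/(2\tau)^k$. If $\delta=(2\tau)^{k+1}$, it is never common $p$-belief.
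\end{proposition}

\begin{proof}
(i) Take the network of Section \ref{S: Example} with $\varepsilon=2\tau$, so that $p>1/(1+\varepsilon)$. Change the failure probability of the link between $1$ and $2$ to $\delta/\varepsilon^2$. This does not affect the beliefs in Steps 1 and 2 of the example. By (\ref{upper}) and (\ref{fixed}), those steps show that $C^p(G)$ excludes the failure of this link. If $\delta=\varepsilon^3$, Step 3 applies as well.

(ii) Take $k+1$ agents and binary shocks $\xi_0,\dots,\xi_k$, where agent $i$ observes $\xi_j$ for $j\ge i$. Let $\PP[\xi_j=1]=2\tau$ for $j<k$ and $\PP[\xi_k=1]=\delta/(2\tau)^k$. Let $E$ be the event that some shock is $0$. By (\ref{fixed}) and induction on $i$, the beliefs of agent $i\le k$ show that $C^p(E)$ excludes $\{\xi_i=\dots=\xi_k=1\}$. So it excludes $\{\xi_k=1\}$. If this event has probability $2\tau$, agent $k+1$ never $p$-believes $C^p(E)$.
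\end{proof}

\section{Reliability result for games}\label{S: Game}

Most technologies do not need everyone to adopt, and in a large sparse network someone is almost always missed. We now drop unanimity.

\subsection{Technology adoption game}

Let $\cW$ be any family of \emph{winning} sets of agents that is closed under taking supersets. Agents decide simultaneously whether to adopt at a cost $c\in(0,1)$. An adopter receives $1$ if $\theta=g$ and the set of adopters is winning, and $0$ otherwise. Not adopting yields $0$. AK's game is the case $\cW=\{\cI\}$.

It is always possible that agents simply fail to coordinate, so like AK we study the best equilibrium. Let $\pi^*$ be the highest equilibrium probability, given $G$, that the adopters form a winning set. If $\rho<c$, uninformed agents never adopt, and so
\begin{equation}\label{ceiling}
\pi^*\le\PP[R\in\cW].
\end{equation}

For lower bounds, it is enough to find a pure strategy profile in which every adopting type has a nonnegative expected payoff. From such a profile, switch to adoption, one at a time, any type that would gain from it. No switch hurts an adopter, so the process ends at an equilibrium with at least as much adoption.

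\begin{proposition}\label{P: game}
For any network and any $\cW$, let $\delta_\cW=\PP[R\notin\cW]$. If $\delta_\cW\le(1-c)^3/K$, then
\[
\pi^*\ge1-\frac{K\delta_\cW}{(1-c)^2}.
\]
Indeed, in some equilibrium this bounds the probability, given $G$, that $R$ is winning and every informed agent adopts.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L: monotone} with $F=\{R\in\cW\}$ and $\tau=1-c$. Let $i$ adopt when she is informed and $E_i$ holds. On $G\cap E$, the set $R$ is winning and all its members adopt. By Lemma \ref{L: Harris}, every adopter assigns probability at least $c$ to this event.
\end{proof}

\subsection{Quota games}

Suppose a set is winning when it has at least $n$ members. Then the factor $K/(1-c)^2$ can be traded for a bounded number of extra informed agents, and diffusion need not be very reliable.

\begin{proposition}\label{P: quota}
Let $\eta\in(0,1)$ and $m=\lceil16K/\eta^5\rceil$. In any network, if $\PP[|R|\ge n+m]\ge c+\eta$, then
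\[
\pi^*\ge\PP[|R|\ge n+m]-\eta.
\]
\end{proposition}

\begin{proof}
Let $F=\{|R|\ge n+m\}$, and let $Z_i$ be the event that $\PP[F\mid\cF_i]<\PP[F]-\eta/2$. Chebyshev's inequality and Lemma \ref{L: var}(i) give $\sum_i\PP[Z_i]\le2/\eta^2$.

Let $F'$ be the event that at most $m$ of the $Z_i$ occur. It is increasing, and by Markov's inequality it fails with probability at most $2/(\eta^2m)\le(\eta/2)^3/K$. Apply Lemma \ref{L: monotone} to $F'$ with $\tau=\eta/2$. This yields events $E_i$ and $E\subseteq F'$ with $\PP[E]\ge1-\eta/2$.

Let $i$ adopt when she is informed, $E_i$ holds and $Z_i$ does not. On $G\cap F\cap E$ at least $n$ agents adopt. The event $F\cap E$ is increasing, so by Lemma \ref{L: Harris} each adopter assigns it probability at least $\PP[F]-\eta\ge c$. Its prior probability is at least $\PP[F]-\eta/2$.
\end{proof}

Since $m$ does not depend on the network, the proposition and (\ref{ceiling}) give an exact limit.

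\begin{corollary}
Take any sequence of networks with $I\to\infty$ in which $|R|/I$ converges in distribution to some $X$. Let the quota be $\lceil\alpha I\rceil$, where $\PP[X=\alpha]=0$. If $\rho<c<\PP[X\ge\alpha]$, then $\pi^*\to\PP[X\ge\alpha]$.
\end{corollary}

In this range of costs, a planner facing a large network may compare seedings by diffusion alone.

\section{Other networks and protocols}\label{S: Other}

We now ask which features of the model the results depend on.

\subsection{Groups}

Suppose a link is a meeting of up to $k$ agents, which either takes place or does not. The link states then form a $k$-local structure. Theorem \ref{T: main} and Proposition \ref{P: game} hold, by the same proofs, with $K_k$ in place of $K$ and exponents $k+1$ and $k$ in place of $3$ and $2$.

\subsection{Replies that can be lost}

So far a link has worked in both directions or in neither. Suppose instead that each informed agent sends the message once to every neighbor, including those she heard it from. Each message along $e$ is lost with probability $\varepsilon_e$, independently of all other messages. Each agent sees from whom she has heard.

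The distribution of $R$ is unchanged, because each link is tried at most once from an informed to an uninformed agent. So $\delta$ is unchanged too. Let $\delta'$ be the unreliability when the odds of every loss are quadrupled, that is, when $\varepsilon_e$ is replaced by $4\varepsilon_e/(1+3\varepsilon_e)$.

\begin{proposition}\label{P: lost}
With independent message losses, if $\delta'\le\frac12$ and $\delta\le(1-p)^2/256$, then
\[
\PP[C^p(G)\mid G]\ge1-\frac{65\,\delta}{1-p}.
\]
\end{proposition}

The proof is in Appendix \ref{A: Lost}. We do not know whether the condition on $\delta'$ can be removed.

\subsection{No replies}

In AK, a message is not returned to its sender. Formally, suppose that $j$ sends the message to a neighbor $i$ if and only if she has heard it from someone other than $i$. Losses are independent, and agents see from whom they have heard. In a forest with one seed per tree this is AK's model. With several seeds, reliability guarantees nothing.

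\begin{proposition}\label{P: noreply}
Without replies, for every $p\in(0,1)$ and $\eta>0$, there are a forest of agents, a set of seeds and loss probabilities such that $\delta<\eta$ and $C^p(G)=\varnothing$.
\end{proposition}

The proof is in Appendix \ref{A: Noreply}. Without replies, a single loss can cause a silence that is noticed all along a path. Agents on the path cannot tell where the silence began, and this recreates Rubinstein's contagion. By Theorem \ref{T: main}, two-way links in the same forest restore approximate common knowledge when $\eta$ is small.

\subsection{One-way links}

Networks of followers, in which links are directed, fail in a simpler way.

\begin{claim}
For every $p\in(0,1)$ and every small enough $\delta>0$, there is a directed acyclic network with unreliability $\delta$ and $C^p(G)=\varnothing$.
\end{claim}

\begin{proof}
The planner's message to agent $1$ is lost with probability $\delta$. Every other agent hears from the planner for sure. Each also follows agent $1$, through a one-way link with loss probability $p\delta$. For small $\delta$, (\ref{upper}) gives $C^p(G)\subseteq Y^*$. A follower who does not hear from $1$ assigns probability $(1-\delta)p\delta/((1-\delta)p\delta+\delta)<p$ to $Y^*$. So on $C^p(G)$ all followers hear from $1$. Agent $1$ assigns this probability at most $(1-p\delta)^{I-1}$, which is less than $p$ for large $I$.
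\end{proof}

\section{Conclusion}

AK found that among forests with one seed per tree, structure does not affect coordination. All such forests are equally reliable, and reliability is what carries over to general networks. With two-way links, the probability that diffusion fails, when small, determines the probability that coordination fails up to a factor that is the same for every network. Without reciprocity the two can be as far apart as possible. A planner who wants coordinated action therefore needs to know how reliably the message spreads, and whether those who pass it on hear back.

\appendix

\section{Appendix: Agents' information}\label{A: Ineq}

Both lemmas concern a $k$-local information structure. The first is a standard consequence of orthogonality.

\begin{lemma}\label{L: var}
(i) For any $f$, $\sum_i\Var(\EE_if)\le k\Var f$.

(ii) If $f_U$ is $\cF_U$-measurable for each $U$ in a family of distinct nonempty sets, then $\Var(\sum_Uf_U)\le2^k\sum_U\Var f_U$. The same holds conditional on any $\cF_l$.
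\end{lemma}

\begin{proof}
Every function of the shocks has an orthogonal decomposition $f=\sum_Jf^J$, indexed by sets $J$ of shocks and linear in $f$. Its expectation given a set of shocks is the sum of the $f^J$ with $J$ inside that set (Efron and Stein, 1981). In particular, $\Var f=\sum_{J\ne\varnothing}\EE[(f^J)^2]$.

At most $k$ agents observe all of a nonempty $J$, which gives (i). Moreover, $f_U^J=0$ unless $U$ is a subset of those agents. So for each nonempty $J$, at most $2^k$ of the $f_U^J$ are nonzero, and the Cauchy--Schwarz inequality gives (ii). Conditioning on $\cF_l$ fixes some shocks and leaves the rest independent, so the same argument applies.
\end{proof}

The second lemma says that few agents can have grounds to suspect a rare event. It improves on Lemma \ref{L: var}(i) by a factor of order $\tau$, and this is the source of the sharp exponents.

\begin{lemma}\label{L: entropy}
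Let $\tau\in(0,1)$, and let $f\ge0$ satisfy $\EE f=\mu\le\tau^2/8$ and $\EE f^2\le1$. Then
\[
\sum_i\EE\Big[\big(\min(\EE_if,\tau)-\mu\big)^2\Big]\le4k\tau\mu.
\]
In particular, the same bound holds for $\sum_i\Var\min(\EE_if,\tau)$.
\end{lemma}

\begin{proof}
We may assume $\mu>0$. Let $\psi(y)=y\log(y/\mu)-y+\mu$, and let $\nu$ be the probability measure with density $f/\mu$. Then $\EE\psi(f)/\mu$ is the relative entropy of $\nu$ with respect to $\PP$, and $\EE\psi(\EE_if)/\mu$ is that of their restrictions to $\cF_i$.

Order the shocks. By the chain rule, the first relative entropy is a sum of nonnegative terms, one for each shock given the earlier ones. The second is a similar sum over the shocks that $i$ observes, conditioning only on earlier shocks that she observes. By convexity, each of its terms is at most the corresponding term of the first. Each shock is observed at most $k$ times, so we obtain Shearer's inequality in the form
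\[
\sum_i\EE\psi(\EE_if)\le k\,\EE\psi(f).
\]
By Jensen's inequality under $\nu$,
\[
\EE\psi(f)=\mu\,\EE_\nu\log(f/\mu)\le\mu\log(\EE f^2/\mu^2)\le2\mu\log(1/\mu).
\]

By Taylor's formula, $\psi(y)/(y-\mu)^2=\int_0^1\frac{1-u}{\mu+u(y-\mu)}\,du$, which decreases in $y$. Also $\psi$ increases on $[\mu,\infty)$. Hence for all $y\ge0$,
\[
(\min(y,\tau)-\mu)^2\le\tau^2\,\psi(y)/\psi(\tau).
\]
Finally, $\mu\le\tau^2/8$ implies $\psi(\tau)\ge\tau(\log(\tau/\mu)-1)\ge\frac\tau2\log(1/\mu)$. Combining these bounds proves the lemma.
\end{proof}

\section{Appendix: Other networks and protocols}\label{A: Other}

\subsection{Replies that can be lost}\label{A: Lost}

\begin{proof}[Proof of Proposition \ref{P: lost}]
Condition on $G$ throughout. Let $\xi_{ji}=1$ if a message from $j$ to $i$ would arrive, and include fictitious messages from the seeds to the planner. Let $z_i=(\xi_{ji})_j$ generate $\cF_i$. This is a $1$-local structure. Agent $i$'s actual signal $x_i$ is $z_i$ with the entries of uninformed senders set to $0$. So $x_i=z_i$ when $R=\cI$.

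\emph{Step 1: Reversing the cut.} For $A\subsetneq\cI$, put $A_0=A\cup\{0\}$. The event $R=A$ says that all of $A$ can be reached from $0$ inside $A_0$, and that $\xi_{ij}=0$ for all links with $i\in A_0$ and $j\notin A_0$. Define $M_A$ in the same way, but with $\xi_{ji}=0$ in place of $\xi_{ij}=0$. The two directions have the same loss probability, so $\PP[M_A]=\PP[R=A]$, and for $i\in A$,
\[
\PP[R=A,\ x_i=z]=\PP[M_A,\ z_i=z].
\]
Let $W=\sum_{A\subsetneq\cI}\one_{M_A}$. Then for every signal $z$ of an informed agent,
\begin{equation}\label{mirror}
\PP[x_i=z]\le\PP[z_i=z]\,\big(1+\EE[W\mid z_i=z]\big).
\end{equation}
Put $f=W+\one_{\{R\ne\cI\}}$, so that $\EE f=2\delta$.

\emph{Step 2: The second moment.} The variable $f$ is at most the number of sets $S\subseteq\cI$, the empty set included, such that $\xi_{ji}=0$ whenever $j\in S$ and $i\notin S$. Writing $\partial S$ for the set of links leaving $S$,
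\[
\EE f^2\le\sum_{S,S'}\ \prod_{e\in\partial S\cup\partial S'}\varepsilon_e=\EE\,4^X.
\]
Here the last expectation is taken in the link model of Section \ref{S: Model}, and $X$ is the number of components of working links that do not contain the planner.

We bound it by the usual comparison argument for random-cluster measures (Fortuin, 1972). Let $N$ be the number of failed links. The link model with quadrupled odds has density proportional to $4^N$ with respect to the original one. Repairing a link lowers $N$ by one and $X$ by at most one, so $4^{X-N}$ is increasing. So is $\one_{\{X=0\}}$. Harris's inequality under the quadrupled odds therefore gives $\PP[X=0]\ge(1-\delta')\,\EE\,4^X$. Hence $\EE f^2\le2$.

\emph{Step 3: Beliefs.} Let $\tau=(1-p)/4$, so that $\delta\le\tau^2/16$, and let $D_i=\{\EE_if>2\tau\}$. Lemma \ref{L: entropy} applied to $f/2$ gives
\[
\sum_i\PP[D_i]\le\frac{4\tau\delta}{(\tau-\delta)^2}\le\frac{16\delta}{\tau}\le\tau.
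\]
Let $E$ be the event that $R=\cI$ and no $D_i$ occurs. The $D_j$ with $j\ne i$ are independent of $z_i$. So by (\ref{mirror}), at any state in $E$, agent $i$ assigns to $E$ a probability of at least
\[
\frac{1-\PP[R\ne\cI\mid\cF_i]-\tau}{1+\EE_iW}\ge1-\EE_if-\tau\ge1-3\tau>p.
\]
By (\ref{evident}), $G\cap E\subseteq C^p(G)$. Finally, $\PP[E]\ge1-\delta-16\delta/\tau\ge1-65\delta/(1-p)$.
\end{proof}

\subsection{No replies}\label{A: Noreply}

\begin{proof}[Proof of Proposition \ref{P: noreply}]
For $n\ge2$ and small $\varepsilon>0$, put
\[
m=\Big\lceil\frac{3\log(1/p)}{\varepsilon}\Big\rceil,\quad a=(2\varepsilon-\varepsilon^2)^m,\quad\lambda=\frac{2\log(1/p)}{n-1},\quad L=\Big\lceil\frac{\lambda}{pa}\Big\rceil.
\]
The forest consists of $n$ copies of the following tree. Agents $v_0,\dots,v_L$ form a path from left to right, and each link of the path has loss probability $pa$. Agent $v_L$ is a seed and hears from the planner for sure. On the left, $v_0$ has $m$ leaves, all of them seeds. The links of each leaf to the planner and to $v_0$ have loss probability $\varepsilon$.

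Let $Z_\ell$ be the event that $\theta=g$ and $v_\ell$ hears nothing from her left. Then $Z_0\subseteq\dots\subseteq Z_L$ and $\PP[Z_0\mid G]=a$.

\emph{Step 1: The forest is reliable.} In state $g$, an agent on the path is uninformed only if there is a break on each side of her. Counting $Z_0$ as a break, two breaks occur in a given copy with probability at most $(a+Lpa)^2\le(\lambda+2a)^2$. If $v_0$ is informed, a leaf is uninformed only if both messages to her are lost. Hence
\[
\delta\le n\big(m\varepsilon^2+(\lambda+2a)^2\big).
\]
As $\varepsilon\to0$ this bound tends to $n\lambda^2$, which tends to $0$ as $n\to\infty$. Choose $n$ and then $\varepsilon$ so that $\delta<\eta$ and (\ref{upper}) applies. Then $C^p(G)\subseteq Y^*$.

\emph{Step 2: Contagion.} Given $G$, what $v_\ell$ hears from her right is independent of the losses on her left.

If $v_0$ is informed and $Z_0$ holds, she believes that each leaf is uninformed with probability $\varepsilon^2/(2\varepsilon-\varepsilon^2)\ge\varepsilon/2$, independently. She assigns probability at most $(1-\varepsilon/2)^m<p$ to $Y^*$. By (\ref{fixed}), $C^p(G)$ excludes $Z_0$.

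Suppose $C^p(G)$ excludes $Z_{\ell-1}$. If $v_\ell$ is informed and $Z_\ell$ holds, she assigns probability at most $pa/(a+pa)<p$ to the complement of $Z_{\ell-1}$. So $C^p(G)$ excludes $Z_\ell$ as well. By induction, it excludes $Z_L$ in every copy.

Given $G$, a copy avoids $Z_L$ with probability at most $(1-pa)^L\le\exp(-\lambda)$. An informed agent learns nothing about losses in the other $n-1$ copies. So she assigns probability at most $\exp(-\lambda(n-1))=p^2<p$ to $C^p(G)$. By (\ref{fixed}), $C^p(G)=\varnothing$.
\end{proof}

\end{document}
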